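\documentclass{article}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{question}{Question}
\DeclareMathOperator{\diam}{diam}
\newcommand{\C}{\mathcal{C}}

\title{Reconfiguring List and Correspondence Colourings:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a graph $G$ and a list-assignment $L$, let $\C_L(G)$ be the graph on the
proper $L$-colourings of $G$ in which each edge changes the colour of one
vertex. Cambie, Cames van Batenburg, and Cranston showed that its diameter is at
most $n(G)+2\mu(G)$ for lists of size at least $d(v)+2$, and at most
$n(G)+\mu(G)$ for lists of size at least $2d(v)+1$. For correspondence covers
they obtained the same bounds, with the vertex cover number $\tau(G)$ in place
of the matching number $\mu(G)$. Their proofs for lists use the structure theory
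of maximum matchings in general graphs, together with two auxiliary recolouring
algorithms. We derive all four bounds from a single recolouring lemma. The only
other ingredient is a fact about bipartite graphs, which we prove in a few
lines.
\end{abstract}

\section{Introduction}

Suppose that we must turn one proper colouring of a graph $G$ into another,
changing one vertex at a time and keeping the colouring proper throughout. How
many changes might we need? This is a basic question in \emph{reconfiguration},
an area surveyed by van den Heuvel~\cite{vdH} and Nishimura~\cite{Nishimura}.
With $k$ colours, the answer is the diameter of the \emph{reconfiguration graph}
$\C_k(G)$, which joins two proper $k$-colourings whenever one change leads from
the first to the second.

Cliques show that $\Delta(G)+1$ colours may leave this graph disconnected.
Jerrum~\cite{Jerrum} showed that $\Delta(G)+2$ colours always make it connected,
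and Cereceda~\cite{Cereceda} bounded its diameter in this case by
$O(n(G)\Delta(G))$. Cambie, Cames van Batenburg, and Cranston~\cite{CCC} removed
the factor $\Delta(G)$. They worked with list and correspondence colourings
(defined in Section~\ref{defs:sec}), and their two main results are as follows.

\begin{theorem}[\cite{CCC}]
\label{small:thm}
Suppose that each vertex $v$ of a graph $G$ has $|L(v)|\ge d(v)+2$.
(i) If $L$ is a list-assignment, then $\diam\C_L(G)\le n(G)+2\mu(G)$.
(ii) If $(L,H)$ is a correspondence cover, then
$\diam\C_{(L,H)}(G)\le n(G)+2\tau(G)$.
\end{theorem}

\begin{theorem}[\cite{CCC}]
\label{big:thm}
Suppose that each vertex $v$ of a graph $G$ has $|L(v)|\ge 2d(v)+1$.
(i) If $L$ is a list-assignment, then $\diam\C_L(G)\le n(G)+\mu(G)$.
(ii) If $(L,H)$ is a correspondence cover, then
$\diam\C_{(L,H)}(G)\le n(G)+\tau(G)$.
\end{theorem}

The same authors conjectured that lists of size $d(v)+2$ already give the bounds
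of Theorem~\ref{big:thm}. De Meyer~\cite{DeMeyer} confirmed the list version for
subcubic graphs and for complete multipartite graphs. However, Cames van
Batenburg~\cite{CvB} recently refuted both versions, using bipartite graphs with
$\diam\C_{\Delta(G)+2}(G)\ge n(G)+\frac32\mu(G)-2$.

Our goal is a simpler proof of both theorems. The difficulty lies in the two
bounds for lists. In~\cite{CCC}, Theorem~\ref{small:thm}(i) is reduced to
factor-critical graphs by Gallai's Lemma, and these graphs are handled by a
separate algorithm that takes at most $2n(G)-1$ steps.
Theorem~\ref{big:thm}(i) uses the Edmonds--Gallai Decomposition Theorem and
another algorithm, which takes at most $\lfloor 3n(G)/2\rfloor$ steps. We need
none of these four ingredients.

Here is the idea, for lists of size $d(v)+2$. Two colourings $\alpha$ and
$\beta$ can be made to agree at any one vertex in three steps. For a colour $c$,
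we find a set $Y$ of vertices waiting to receive $c$, such that the set $X$ of
their neighbours now coloured $c$ can be matched into $Y$. After we spend three
steps on each vertex of $X$, each vertex of $Y$ needs only one. So we spend one
step per vertex and two more per matching edge, which is exactly what the bound
$n(G)+2\mu(G)$ allows.

Two ingredients come from earlier work. The move at a single vertex
(Lemma~\ref{settle:lem}(a)) is extracted from the proofs in~\cite{CCC}, and our
treatment of correspondences merely merges the two arguments given there. Paying
for extra steps with a matching between $\alpha^{-1}(c)$ and $\beta^{-1}(c)$ is
an idea of De Meyer~\cite[Section~3]{DeMeyer}, whose proof for subcubic graphs
is the one closest to ours. That proof recolours a vertex cover that may meet
both of these classes, and it uses the degree bound to find moves that create no
new conflict over $c$. Our contribution is to clear obstacles from only one of
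the two classes. In that class the general move creates no new obstacles,
whatever the degrees (Lemma~\ref{settle:lem}(b)).

Section~\ref{defs:sec} contains our definitions and the recolouring lemma. We
deduce the bounds for lists in Section~\ref{list:sec} and those for
correspondences in Section~\ref{corr:sec}. The proofs rely on no outside
results.

\section{Definitions, Notation, and a Recolouring Lemma}
\label{defs:sec}

Graphs are finite and simple. We write $n(G)$ for the number of vertices of $G$,
$\mu(G)$ for the maximum size of a matching, and $\tau(G)$ for the minimum size
of a vertex cover. A vertex $v$ has neighbourhood $N(v)$ and degree $d(v)$.

A \emph{list-assignment} $L$ gives each vertex $v$ a set $L(v)$ of colours. A
\emph{correspondence cover} $(L,H)$ also specifies, for each edge $vw$, a
matching between $L(v)$ and $L(w)$. For an edge $vw$, colours $p\in L(v)$ and
$q\in L(w)$ \emph{conflict} if they are equal (for a list-assignment) or matched
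(for a cover). In both settings, each colour at one end of an edge conflicts
with at most one colour at the other end. A \emph{colouring} picks a colour from
each list so that no two chosen colours conflict. The colourings are the
vertices of $\C_L(G)$ or $\C_{(L,H)}(G)$, and two of them are joined if they
disagree at just one vertex of $G$.

To treat both theorems at once, fix $t\in\{1,2\}$ and call the lists
\emph{$t$-large} if
\[
|L(v)|\ge \frac{2d(v)}{t}+t\qquad\text{for all } v\in V(G).
\]
This is the hypothesis of Theorem~\ref{small:thm} when $t=2$, and that of
Theorem~\ref{big:thm} when $t=1$.

As in~\cite{DeMeyer}, we work from both ends. Given colourings $\alpha$ and
$\beta$, a \emph{step} replaces one of them with an adjacent colouring, which
inherits its name. Steps are reversible, so if $s$ steps make $\alpha$ and
$\beta$ equal, then the original colourings are at distance at most $s$.

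A vertex $v$ is \emph{settled} if $\alpha(v)=\beta(v)$. To \emph{remove} a
settled vertex $v$, we delete it from $G$, and from the list of each neighbour
we delete the colour (if any) that conflicts with $\alpha(v)$. Now $\alpha$ and
$\beta$ restrict to colourings from the new lists, and every later step is also
valid in $G$, with $v$ keeping its colour. The lists stay $t$-large, because
each neighbour loses at most one colour while its required list size drops by
$2/t\ge1$.

\begin{lem}
\label{settle:lem}
Let $\alpha$ and $\beta$ be colourings of $G$ from a list-assignment or
correspondence cover with $t$-large lists, and let $v\in V(G)$.
\begin{enumerate}
\item[(a)] We can settle $v$ in at most $t+1$ steps.
\item[(b)] For a list-assignment, suppose that $\beta$ uses the colour
$c:=\alpha(v)$ on $N(v)$. Then we can choose these steps so that
$\alpha^{-1}(c)$ changes only by losing $v$, and $\beta^{-1}(c)$ loses no
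vertex.
\end{enumerate}
\end{lem}

\begin{proof}
For $w\in N(v)$ and $\gamma\in\{\alpha,\beta\}$, call the pair $(w,\gamma)$ a
\emph{blocker} of $p\in L(v)$ if $\gamma(w)$ conflicts with $p$. Each of these
$2d(v)$ pairs blocks at most one colour. So at most $2d(v)/t$ colours have $t$
or more blockers, and at least $t$ colours of $L(v)$ have at most $t-1$. Let $p$
be one of the latter, with $p\ne\alpha(v)$ if possible.

If $p$ has a blocker $(w,\gamma)$, then $t=2$ and this blocker is unique. Since
$|L(w)|\ge d(w)+2$, we can change the colour of $w$ in $\gamma$, after which $p$
has no blocker. Now give $v$ the colour $p$ in both $\alpha$ and $\beta$. We have
used at most $(t-1)+2$ steps, which proves (a).

In the setting of (b) we have $p\ne c$: when $t=2$ there were at least two
candidates for $p$, and when $t=1$ the colour $c$ was not a candidate, since it
has a blocker. So $v$ leaves $\alpha^{-1}(c)$. Also, $v$ was not in
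$\beta^{-1}(c)$, since it has a neighbour there. The step at $w$, if there is
one, replaces the colour $p$, so it takes no vertex out of either class.
Finally, this step cannot add $w$ to $\alpha^{-1}(c)$, because at that moment
its neighbour $v$ still has colour $c$ in $\alpha$.
\end{proof}

\section{Proving the Bounds for Lists}
\label{list:sec}

We first find the sets $X$ and $Y$ described in the introduction. Such a pair is
known in parameterised complexity as a \emph{crown}~\cite{CFJ}. The next lemma
is standard, as is its proof by alternating paths.

\begin{lem}
\label{crown:lem}
Let $F$ be a bipartite graph with at least one vertex. One of its two parts
contains a non-empty set $Y$ such that some matching pairs every vertex of
$N_F(Y)$ with a vertex of $Y$.
\end{lem}

\begin{proof}
Let $M$ be a maximum matching of $F$. If $M$ is perfect, then let $Y$ be either
part. Otherwise, fix a vertex $r$ missed by $M$, and let $Y$ be the set of
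vertices reached from $r$ by $M$-alternating paths of even length. So $r\in Y$,
and $Y$ lies in one part. Consider such a path $P$, ending at $y$, and a
neighbour $x$ of $y$. If $x$ is on $P$, then $M$ pairs $x$ with the next vertex
of $P$, which is in $Y$. If $x$ is not on $P$, then $M$ pairs $x$ with some
vertex $y'$, since otherwise switching along $P+yx$ would enlarge $M$. Now the
path $P+yx+xy'$ shows that $y'\in Y$.
\end{proof}

The cases $t=2$ and $t=1$ of our next result are Theorems~\ref{small:thm}(i)
and~\ref{big:thm}(i).

\begin{theorem}
\label{list:thm}
Let $t\in\{1,2\}$. If $L$ is a list-assignment for $G$ with $t$-large lists,
then any two colourings $\alpha$ and $\beta$ can be made equal in at most
$n(G)+t\mu(G)$ steps.
\end{theorem}

\begin{proof}
The proof is by induction on $n(G)$, with nothing to do when $n(G)=0$. If some
vertex is settled, then we remove it and apply the induction hypothesis.
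Otherwise, fix a colour $c$ used by $\alpha$ or $\beta$. Its initial classes
$A:=\alpha^{-1}(c)$ and $B:=\beta^{-1}(c)$ are disjoint independent sets, so they
are the parts of a bipartite graph $F:=G[A\cup B]$. Take $Y$ as in
Lemma~\ref{crown:lem}. By the symmetry between $\alpha$ and $\beta$, assume that
$Y\subseteq B$. Let $X:=N_F(Y)\subseteq A$ and $G':=G-(X\cup Y)$. The matching
from $X$ into $Y$ can be added to any matching of $G'$, so
\[
|X|+\mu(G')\le\mu(G).
\]

Settle and remove the vertices of $X$ one at a time, using
Lemma~\ref{settle:lem}(b). The lemma applies to each $x\in X$ in turn, since its
earlier applications leave $x$ coloured $c$ in $\alpha$ and leave all of $Y$
coloured $c$ in $\beta$. Afterward, $\alpha$ uses $c$ only on $A\setminus X$,
which contains no neighbour of $Y$. As $Y$ is independent, we can now settle
each $y\in Y$ in one step, by giving it the colour $c=\beta(y)$ in $\alpha$.

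Remove the vertices of $Y$. Since $Y\ne\emptyset$, we can finish on $G'$ by
induction. Altogether, the number of steps is at most
\[
(t+1)|X|+|Y|+n(G')+t\mu(G')=n(G)+t\bigl(|X|+\mu(G')\bigr)\le n(G)+t\mu(G).
\qedhere
\]
\end{proof}

\section{Proving the Bounds for Correspondences}
\label{corr:sec}

Theorems~\ref{small:thm}(ii) and~\ref{big:thm}(ii) need only part (a) of
Lemma~\ref{settle:lem}. Again we state them together.

\begin{theorem}
\label{corr:thm}
Let $t\in\{1,2\}$. If $(L,H)$ is a correspondence cover for $G$ with $t$-large
lists, then any two colourings $\alpha$ and $\beta$ can be made equal in at most
$n(G)+t\tau(G)$ steps.
\end{theorem}

\begin{proof}
Settle and remove the vertices of a minimum vertex cover one at a time, using
Lemma~\ref{settle:lem}(a). No edges remain, so each other vertex can be settled
in at most one step. The total is at most
$(t+1)\tau(G)+n(G)-\tau(G)=n(G)+t\tau(G)$.
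\end{proof}

\section{Concluding Remarks}

Some argument about bipartite matchings, such as Lemma~\ref{crown:lem}, is to be
expected in any proof of Theorem~\ref{big:thm}(i), because that statement
implies K\H{o}nig's Theorem. To see this, let $G$ be bipartite, with large lists
that all contain $1$ and $2$. Let $\alpha$ use only these two colours, and let
$\beta$ interchange them. On the way from $\alpha$ to $\beta$ every vertex
changes colour, and on each edge some endpoint does so at least twice. So the
distance is at least $n(G)+\tau(G)$, and Theorem~\ref{big:thm}(i) gives
$\tau(G)\le\mu(G)$. Our proof shows that nothing about non-bipartite matchings
is needed in addition.

\subsection{Open Problems}

The authors of~\cite{CCC} asked for the best coefficient of $\mu(G)$ in
Theorem~\ref{small:thm}(i); by~\cite{CvB}, it lies between $3/2$ and $2$. Our
proof also suggests a question about covers. We used that $L$ is a
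list-assignment only to single out one colour $c$ across the whole graph. Can
this be avoided when $t=2$?

\begin{question}
Does $\diam\C_{(L,H)}(G)\le n(G)+2\mu(G)$ hold for every correspondence cover
$(L,H)$ in which each vertex $v$ has $|L(v)|\ge d(v)+2$?
\end{question}

A positive answer would contain both parts of Theorem~\ref{small:thm}. It would
also be sharp for cliques of odd order, by~\cite[Proposition~2(ii)]{CCC}.

\end{document}
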